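\documentclass[nofootinbib,aps,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Br}{\textrm{BR}}
\newcommand{\fb}{\textrm{fb}}
\newcommand{\mm}{\textrm{mm}}
\newcommand{\eV}{{\rm eV}}
\newcommand{\MeV}{{\rm MeV}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}

\begin{document}
\title{LHC phenomenology of type II seesaw: displaced jets in the negative scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the negative scenario of the type II seesaw, $M_{H^{\pm\pm}}>M_{H^\pm}>M_{H^0/A^0}$, for a triplet vev $v_\Delta$ between $10^{-4}$ and $10^{-3}~\GeV$. This range is regarded as unconstrained by LHC when cascade decays dominate. We point out that a light $A^0$ is long-lived there. Its largest decay length is fixed by its mass and the neutrino masses, and is $1.5$--$3.2~\mm$ for $M_{A^0}=100$--$150~\GeV$ if $A^0\to hZ^*$ is negligible. The process $pp\to Z^*\to H^0A^0$ then has the same production kinematics as a benchmark of the CMS displaced-jet searches. We transfer the published efficiencies under four explicit assumptions, and control the unknown scalar mixing with the measured $h\to\gamma\gamma$ rate. For the spectrum $(130,160,185)~\GeV$ of Han, Ding and Liao, the more cautious of our two estimates gives up to $28$ events in $132~\fb^{-1}$ of existing data, where two were observed. This excludes $3.2\times10^{-4}~\GeV<v_\Delta<8.6\times10^{-4}~\GeV$ at $95\%$ C.L. for the normal hierarchy with a massless lightest neutrino. The interval $(4.6$--$7.3)\times10^{-4}~\GeV$ is excluded for $M_{A^0}=100$--$140~\GeV$, either hierarchy, and any mass splitting up to $30~\GeV$.
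\end{abstract}

\maketitle

\section{Introduction}

Majorana neutrino masses enter the standard model (SM) through a single operator of dimension five~\cite{Weinberg}. In the type II seesaw~\cite{type2} this operator is generated by a scalar triplet, whose members $H^{\pm\pm}$, $H^\pm$ and $\psi^0=H^0,A^0$ are pair produced at LHC by gauge interactions. Their decays depend on the triplet vacuum expectation value (vev) $v_\Delta$ and on their mass splitting~\cite{Chun03,Perez,Melfo,Aoki11}. The degenerate case is by now well tested. The limit on $M_{H^{\pm\pm}}$ is about $1~\TeV$ for dilepton decays~\cite{ATLASll,Ghosh26}, and the range $200$--$350~\GeV$ is excluded for diboson decays~\cite{ATLASWW}.

The nondegenerate case was studied systematically by Han, Ding and Liao~\cite{HDL,HDL2}, whose terminology we adopt:
\begin{eqnarray}
\text{positive scenario}:&& M_{H^{\pm\pm}}<M_{H^\pm}<M_{H^0/A^0},\nonumber\\
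\text{negative scenario}:&& M_{H^{\pm\pm}}>M_{H^\pm}>M_{H^0/A^0}.
\end{eqnarray}
(Refs.~\cite{AG,Dey} interchange the two names.) In the negative scenario the charged scalars cascade to the neutral ones, and the above limits are lost. Ref.~\cite{HDL} could therefore choose the light benchmark
\begin{equation}
M_{H^0,A^0}=130~\GeV,\quad M_{H^\pm}=160~\GeV,\quad M_{H^{\pm\pm}}=185~\GeV.
\label{bench}
\end{equation}
It projected a discovery with $109~\fb^{-1}$ at $14~\TeV$ in a dedicated search for prompt decays $\psi^0\to b\bar b$, applicable for $v_\Delta\gtrsim10^{-3}~\GeV$.

Smaller $v_\Delta$ has proved harder. Ashanujjaman and Ghosh~\cite{AG} recast the multilepton and diboson searches and found a cascade region that escapes them, singling out $v_\Delta\sim10^{-4}$--$10^{-3}~\GeV$ as very challenging. Ref.~\cite{AM} proposed a search with soft like-sign leptons, and Ref.~\cite{Chiang} examined how cascades affect the crossover between dilepton and diboson decays. In 2026, Dey {\it et al.}~\cite{Dey} still found splittings above $10~\GeV$ with $v_\Delta\sim10^{-7}$--$10^{-3}~\GeV$ effectively unconstrained. They treated the neutral scalars as invisible and designed a search for $3000~\fb^{-1}$. Displaced vertices have been considered for $H^{\pm\pm}$~\cite{Perez,Dev,Antusch,Bhatt}, but that signal disappears once its cascade decay is fast.

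In this paper we use instead the lifetime of $A^0$, which has no cascade decay in the negative scenario. We show that the CMS displaced-jet searches~\cite{CMS16,CMS18} already exclude part of the open region, including the spectrum (\ref{bench}) over an interval of $v_\Delta$. To our knowledge this constraint has not been obtained before. The partial widths that we need are known~\cite{Perez,Aoki11}, and earlier displaced-jet searches have been reinterpreted in other models~\cite{Cui,Liu}. We perform no simulation: all detector information is taken from the CMS tables, under assumptions listed in Sec.~\ref{accept}.

Sec.~\ref{constraints} fixes the notation and bounds the mixing of the neutral scalars. Their decays are worked out in Sec.~\ref{decays}. The signal and the resulting limits are derived in Sec.~\ref{signal}, and Sec.~\ref{concl} discusses their scope.

\section{Constraints on the model parameters}
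\label{constraints}

In the conventions of Ref.~\cite{HDL}, the potential of the doublet $\Phi$ and triplet $\Delta$ is
\begin{eqnarray}
V&=&m^2\Phi^\dagger\Phi+M^2{\rm Tr}(\Delta^\dagger\Delta)+\lambda_1(\Phi^\dagger\Phi)^2
+\lambda_2\big({\rm Tr}(\Delta^\dagger\Delta)\big)^2+\lambda_3{\rm Tr}(\Delta^\dagger\Delta)^2\nonumber\\
&&+\lambda_4\Phi^\dagger\Phi\,{\rm Tr}(\Delta^\dagger\Delta)+\lambda_5\Phi^\dagger\Delta\Delta^\dagger\Phi
+\big(\mu\Phi^Ti\tau^2\Delta^\dagger\Phi+{\rm h.c.}\big),
\end{eqnarray}
with $M^2>0$. The neutral components are $(v+\phi+i\chi)/\sqrt2$ and $(v_\Delta+\delta+i\xi)/\sqrt2$, with $v=246.2~\GeV$. We work to leading order in $\alpha=2v_\Delta/v$, which is below $10^{-5}$ here. The masses are~\cite{Arhrib}
\begin{equation}
M^2_{H^{\pm\pm}}=M^2+\frac{\lambda_4}{2}v^2,\quad
M^2_{H^\pm}=M^2+\frac{2\lambda_4+\lambda_5}{4}v^2,\quad
M_\Delta^2\equiv M^2_{\psi^0}=M^2+\frac{\lambda_4+\lambda_5}{2}v^2 .
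\label{masses}
\end{equation}
The state $A^0$ is orthogonal to the Goldstone boson $\chi+\alpha\xi$. In the CP-even sector the off-diagonal mass term is $(\lambda_4+\lambda_5)vv_\Delta-\sqrt2\mu v$, which equals $-\alpha M^2$ by the minimum condition $M_\Delta^2=\mu v^2/(\sqrt2v_\Delta)$. Hence
\begin{equation}
A^0=\xi-\alpha\chi,\quad H^0=\delta-\kappa\alpha\phi,\quad h=\phi+\kappa\alpha\delta,\qquad
\kappa=\frac{M^2}{M_\Delta^2-M_h^2}.
\label{mix}
\end{equation}
We take $M_h=125~\GeV$ and consider
\begin{equation}
100~\GeV\le M_\Delta\le150~\GeV,\qquad 0\le\Delta M\equiv M_{H^\pm}-M_\Delta\le30~\GeV.
\label{range}
\end{equation}
The bound on $\Delta M$ is the one from electroweak precision data~\cite{Aoki12,HDL}. Throughout we leave out the strip $|M_\Delta-M_h|\lesssim0.1~\GeV$, where the expansion in Eq.~(\ref{mix}) can fail.

The neutrino sector enters only through $\bar m^2=\sum_im_i^2$. For a massless lightest neutrino, the global fit~\cite{NuFIT} gives
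\begin{equation}
\bar m=0.0509~\eV~\text{(normal hierarchy, NH)},\qquad \bar m=0.0700~\eV~\text{(inverted hierarchy, IH)}.
\label{mbar}
\end{equation}
The Yukawa couplings are of order $10^{-7}$, so lepton flavor violation is unobservably small.

The parameter $\kappa$ matters because $H^0$ decouples from quarks at $\kappa=0$. In that limit, however, the charged scalars get all their mass from $v$ and strongly suppress $h\to\gamma\gamma$. We now make this quantitative. With Eq.~(\ref{masses}), the one-loop diphoton rate~\cite{Akeroyd} relative to SM can be written as
\begin{equation}
R_{\gamma\gamma}=\Big(1-\frac{D}{6.49}\Big)^2,\qquad
D=\sum_{i=H^+,H^{++}}Q_i^2\Big(1-\frac{M^2}{M_i^2}\Big)A_0\Big(\frac{M_h^2}{4M_i^2}\Big).
\end{equation}
Here $A_0(t)=(\arcsin^2\!\sqrt t-t)/t^2$ lies between $1/3$ and $0.44$ for $M_i\ge100~\GeV$, so that $D<2.2$ and the amplitude cannot change sign. The measured signal strengths are $1.04^{+0.10}_{-0.09}$~\cite{ATLASaa} and $1.12\pm0.09$~\cite{CMSaa}. We allow the union of the two $2\sigma$ intervals, $0.86\le R_{\gamma\gamma}\le1.30$, which means $-0.91\le D\le0.48$.

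Since $M_\Delta\le M_i\le M_{H^{\pm\pm}}$ and $\sum Q_i^2=5$, we have $D\ge\frac53(1-M^2/M_\Delta^2)$ if $M<M_\Delta$, and $D\le\frac53(1-M^2/M^2_{H^{\pm\pm}})$ if $M>M_{H^{\pm\pm}}$. The data therefore require $0.7M_\Delta^2\le M^2\le1.55M^2_{H^{\pm\pm}}$, that is,
\begin{equation}
\kappa_-\equiv\frac{0.7M_\Delta^2}{|M_\Delta^2-M_h^2|}\le|\kappa|\le
\kappa_+\equiv\frac{1.55M^2_{H^{\pm\pm}}}{|M_\Delta^2-M_h^2|}.
\label{kappa}
\end{equation}
In particular $|\kappa|>1.2$ in the whole range (\ref{range}). We evaluate $\kappa_+$ at $\Delta M=30~\GeV$, using $M^2_{H^{\pm\pm}}=2M^2_{H^\pm}-M_\Delta^2$. Each quantity below is taken at its least favorable $\kappa$.

\section{Decay properties of the neutral scalars}
\label{decays}

\subsection{CP-odd scalar}

The coupling of $A^0$ to the neutrino $\nu_i$ is $m_i/v_\Delta$. Its coupling to a charged fermion is $\alpha m_f/v$ in magnitude, whatever the quartic couplings are. Thus
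\begin{equation}
\Gamma_\nu=\frac{M_\Delta\bar m^2}{16\pi v_\Delta^2},\qquad
\Gamma_{\rm vis}=\frac{4v_\Delta^2}{v^2}\Gamma_P,\qquad \Gamma_P=\Gamma_q+\Gamma_\tau+\Gamma_g ,
\label{widths}
\end{equation}
where $\Gamma_q$, $\Gamma_\tau$ and $\Gamma_g$ are the widths into $b\bar b+c\bar c$, $\tau^+\tau^-$ and $gg$ of a pseudoscalar with Yukawa couplings of SM size.

The first two agree with those of a SM Higgs boson at the percent level. We normalize them at $125~\GeV$~\cite{YR} and include the running of the quark masses. The top loop gives~\cite{Djouadi}
\begin{equation}
\Gamma_g=K_g\frac{G_F\alpha_s^2M_\Delta^3}{16\sqrt2\pi^3}
\Big(\frac{\arcsin^2\!\sqrt t}{t}\Big)^2,\qquad t=\frac{M_\Delta^2}{4m_t^2},
\end{equation}
with $\alpha_s(125~\GeV)=0.113$ and $K_g\simeq1.9$ at next-to-next-to-leading order~\cite{Chetyrkin}. In terms of $z=M_\Delta/125~\GeV$, we use
\begin{equation}
\Gamma_q=2.50\,z^{0.8}~\MeV,\qquad\Gamma_\tau=0.256\,z~\MeV,\qquad\Gamma_g=0.85\,z^{2.8}~\MeV .
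\end{equation}
A $10\%$ error in $\Gamma_P$ changes the decay length $\ell_*$ below by $5\%$. Gluons make up $17$--$31\%$ of $\Gamma_P$, much more than for a CP-even scalar, and this will be important for the signal.

The only other relevant mode is $A^0\to hZ^*$ for $M_\Delta>M_h$. By Eq.~(\ref{mix}) its vertex has strength $(2\kappa-1)\alpha\,g/(2\cos\theta_W)$. Let $d=M_\Delta-M_h$ and $C=\sum_fN_c(g_L^2+g_R^2)=3.65$, where the sum runs over all fermions but the top quark, taken massless. Then
\begin{equation}
\Gamma_{hZ^*}=\frac{\alpha^2(2\kappa-1)^2G_F^2C}{48\pi^3M_\Delta^3}
\int_0^{d^2}\!dq^2\,\frac{\big[(M_\Delta+M_h)^2-q^2\big]^{3/2}(d^2-q^2)^{3/2}}{(1-q^2/M_Z^2)^2}.
\end{equation}
For $d\le25~\GeV$ one has $(M_\Delta+M_h)^3\le8M_\Delta^3(1-d^2/M_Z^2)^2$, and therefore
\begin{equation}
\frac{\Gamma_{hZ^*}}{\Gamma_{\rm vis}}\le x\equiv\frac{(2\kappa_+-1)^2\,G_F^2C\,d^5}{15\pi^3\,\Gamma_P}.
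\label{x}
\end{equation}
We set $x=0$ for $M_\Delta<M_h$.

The product $\Gamma_\nu\Gamma_{\rm vis}$ is independent of $v_\Delta$, as is familiar for the two decay modes of $H^{\pm\pm}$~\cite{Perez}. It is thus convenient to define
\begin{equation}
v_*^2=\bar mv\sqrt{\frac{M_\Delta}{64\pi\Gamma_P}},\qquad
\ell_*=\frac{\hbar c\,v}{\bar m}\sqrt{\frac{\pi}{M_\Delta\Gamma_P}},\qquad r=\frac{v_\Delta^2}{v_*^2},
\label{star}
\end{equation}
so that $\Gamma_\nu=\hbar c/(2\ell_*r)$ and $\Gamma_{\rm vis}=\hbar c\,r/(2\ell_*)$. The proper decay length $\ell=c\tau_{A^0}$ and the branching ratio $B_{\rm vis}=\Gamma_{\rm vis}/\Gamma_{A^0}$ obey
\begin{equation}
\frac{2\ell_*r}{1+(1+x)r^2}\le\ell\le\ell_*,\qquad B_{\rm vis}\ge\frac{r^2}{1+(1+x)r^2}.
\label{life}
\end{equation}
It follows that $\ell\ge1~\mm$ whenever
\begin{equation}
r_-\le r\le r_+,\qquad r_\pm=\frac{\ell_*\pm\sqrt{\ell_*^2-1-x}}{1+x},
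\label{rpm}
\end{equation}
with $\ell_*$ in millimeters. The numbers are given in Table~\ref{tab:decay}. At the benchmark (\ref{bench}) with NH and $v_\Delta=4\times10^{-4}~\GeV$, for example, $\ell=2.4~\mm$ and half of the decays are visible.

\begin{table}[!htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$M_\Delta$ (GeV)&$\Gamma_g$ (MeV)&$\Gamma_P$ (MeV)&$\ell_*$ (mm)&$v_*$ ($10^{-4}$ GeV)&$x$&$\kappa_-$&$k$&$y$&$f_H$\\
\hline
100&0.455&2.75&3.23&4.10&0&1.24&1.2&0.012&0.87\\
110&0.594&3.08&2.91&4.09&0&2.40&4.6&0.055&0.83\\
120&0.758&3.42&2.64&4.07&0&8.23&54&0.19&0.80\\
130&0.949&3.79&2.41&4.04&0.01&9.28&68&0.53&0.75\\
140&1.167&4.19&2.21&4.02&0.16&3.45&9.5&1.34&0.64\\
150&1.416&4.62&2.03&3.99&0.74&2.29&4.1&3.6&0.55\\
\hline
\end{tabular}
\end{center}
\caption{Decay parameters of $A^0$ and $H^0$ for NH. For IH, divide $\ell_*$ by $1.375$ and multiply $v_*$ by $1.173$.}
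\label{tab:decay}
\end{table}

\subsection{CP-even scalar}

We need $H^0$ only to supply hadronic energy for the trigger. Its invisible width is again $\Gamma_\nu$. From Eq.~(\ref{mix}), $M_W^2\propto v^2+2v_\Delta^2$ and $M_Z^2\propto v^2+4v_\Delta^2$, its couplings to charged fermions, $WW$ and $ZZ$ are those of a SM Higgs boson multiplied by $-\kappa\alpha$, $(1-\kappa)\alpha$ and $(2-\kappa)\alpha$. We neglect the rare modes with photons.

Let $\Gamma_S$ be the SM Higgs width into fermions and gluons at mass $M_\Delta$. Its gluonic part is about $0.39\,\Gamma_g$, so $\Gamma_S\ge0.8\,\Gamma_P$ in our range. The visible width of $H^0$ is then at least $\kappa^2\alpha^2\Gamma_S\ge kr^2\Gamma_\nu$, where $k=0.8\kappa_-^2$.

Fully hadronic final states make up at least $91\%$ of $\Gamma_S$ and $45\%$ of the diboson modes. Denote by $y$ the SM ratio $\Gamma(WW+ZZ)/\Gamma_S$~\cite{YR}. The same ratio for $H^0$ is at most $y'=y(1+2/\kappa_-)^2$ if $M_\Delta<M_h$. If $M_\Delta>M_h$, then $\kappa>1$ and it is at most $y'=y$. Altogether,
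\begin{equation}
\Br(H^0\to\text{hadrons})\ge f_H\frac{kr^2}{1+kr^2},\qquad f_H=\frac{0.91+0.45y'}{1+y'}.
\label{BH}
\end{equation}
The values of $k$ and $f_H$ in Table~\ref{tab:decay} are rounded down.

\subsection{Interference}
\label{interf}

In the positive scenario $H^0$ and $A^0$ interfere strongly in their cascade decays~\cite{ChunSharma,HDL}. One may worry that this prevents us from assigning the lifetime of $A^0$ to a jet pair. For a given pair of partons, the interference term is proportional to the product of the scalar and pseudoscalar decay amplitudes, summed over spins. For quarks and gluons respectively this product contains
\begin{equation}
{\rm Tr}\big[(\gamma\!\cdot\!p_1+m)(\gamma\!\cdot\!p_2-m)\gamma_5\big]=0,\qquad
(p_1\!\cdot\!p_2\,g^{\mu\nu}-p_2^\mu p_1^\nu)\,\epsilon_{\mu\nu\rho\sigma}p_1^\rho p_2^\sigma=0 .
\end{equation}
The term vanishes at fixed momenta and decay time, for any $H^0$--$A^0$ mass difference. The two contributions therefore add incoherently, each with its own exponential decay law.

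\section{LHC signatures in the Negative Scenario}
\label{signal}

\subsection{Signals for neutral scalars}

We consider the channel
\begin{equation}
pp\to Z^*\to H^0A^0,\qquad A^0\to gg,~b\bar b,~c\bar c~~\text{(displaced)},\qquad H^0\to\text{hadrons}.
\label{chan}
\end{equation}
Its production cross section depends only on $M_\Delta$. At $130~\GeV$ it is $350~\fb$ at leading order and $14~\TeV$~\cite{HDL}. We take the mass dependence from slepton pair production, which is the same $P$-wave Drell-Yan process. For a left-handed slepton at $13~\TeV$ the cross section falls from about $270~\fb$ at $100~\GeV$ to $63~\fb$ at $150~\GeV$~\cite{slepton}, i.e., with a power $3.6$. Dimensional scaling then gives a factor $(13/14)^{1.6}=0.89$ for the lower energy, while QCD corrections give a factor of about $1.2$~\cite{Kfactor}. We drop the net gain and use, at $13~\TeV$,
\begin{equation}
\sigma=350~\fb\times(130~\GeV/M_\Delta)^{3.6}.
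\label{sigma}
\end{equation}

CMS has searched for displaced jets in $35.9~\fb^{-1}$ from 2016~\cite{CMS16} and $95.9~\fb^{-1}$ from 2017--2018~\cite{CMS18}. The main selections require a scalar sum of jet transverse momenta $H_T>400$ and $500~\GeV$ respectively. They also require one pair of jets with $p_T>50~\GeV$, few prompt tracks and a secondary vertex. A second displaced vertex is not needed. One event was observed in each data set.

The ``jet-jet'' benchmark of both searches is $pp\to Z^*\to XX$, with a long-lived scalar $X$ decaying equally into $u,d,s,c,b$ pairs. Its production kinematics are those of Eq.~(\ref{chan}). Table~\ref{tab:cms} lists its efficiencies together with the exposure
\begin{equation}
E(m_X,\ell)=35.9~\fb^{-1}\,\epsilon_{2016}+95.9~\fb^{-1}\,\epsilon_{2017/18}.
\end{equation}

\begin{table}[!htbp]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
&\multicolumn{2}{|c|}{$\epsilon_{2016}$ (\%)}&\multicolumn{2}{|c|}{$\epsilon_{2017/18}$ (\%)}&\multicolumn{2}{|c|}{$E$ ($\fb^{-1}$)}\\
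\hline
sample&1 mm&10 mm&1 mm&10 mm&1 mm&10 mm\\
\hline
jet-jet, 100 GeV&0.92&4.41&1.03&3.47&1.318&4.91\\
jet-jet, 300 GeV&6.98&39.51&12.06&48.41&14.1&60.6\\
jet-jet, 1000 GeV&9.69&57.23&16.27&73.63&19.1&91.2\\
$\tilde g\to g\tilde G$, 1000 GeV&1.96&23.48&3.75&34.57&4.30&41.6\\
$h\to SS$, $S\to d\bar d$, 55 GeV&&&0.0095&0.0612&&\\
$h\to SS$, $S\to b\bar b$, 55 GeV&&&0.0008&0.0096&&\\
\hline
\end{tabular}
\end{center}
\caption{Efficiencies after the final selection at two proper decay lengths, from Tables 6 and 7 of Ref.~\cite{CMS16} and Tables A.1--A.4 of Ref.~\cite{CMS18}. The mass is that of the long-lived particle.}
\label{tab:cms}
\end{table}

\subsection{Signal acceptance}
\label{accept}

Our signal differs from the jet-jet model in that $H^0$ may be prompt, and in flavor, mass and lifetime. Let $P_f(\ell)$, with $f=g,b,c$, be the exposure for events (\ref{chan}) that are selected through the two jets from $A^0$. We make one assumption for each difference. These are assumptions on the detector response, which the published numbers support but do not prove.

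(i) {\it One displaced pair.} At $\ell=1$ and $10~\mm$ we assume $P_g\ge\omega E(M_\Delta,\ell)$ with $\omega=1/6$. The four jets of a jet-jet event form six pairs, two with a common parent and four mixed. If each pair passes with probability $\epsilon_{\rm same}$ or $\epsilon_{\rm mix}$, the union bound gives $\epsilon\le2\epsilon_{\rm same}+4\epsilon_{\rm mix}$. A mixed pair needs two late decays rather than one, and has fewer tracks at its vertex. We thus expect $\epsilon_{\rm mix}\le\epsilon_{\rm same}$, which gives $\epsilon_{\rm same}\ge\epsilon/6$. The assumption also treats gluon jets like the five-flavor average, and the hadronic $H^0$ like the second $X$ as a source of $H_T$.

The gluino sample in Table~\ref{tab:cms} provides a check, though at a higher mass. It contains just one pair of displaced gluon jets, of the mixed kind. Its exposure is $0.23$ and $0.46$ of the jet-jet one at the same mass, in both cases above $1/6$. We will also show results for $\omega=1/2$, which corresponds to negligible mixed pairs.

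(ii) {\it Heavy flavor.} At the same two lengths we assume $P_{b,c}\ge R_b\,\omega E(M_\Delta,\ell)$ with $R_b=0.08$. Heavy hadrons move tracks away from the secondary vertex and reduce the efficiency. The last two rows of Table~\ref{tab:cms} give $b\bar b/d\bar d$ ratios of $0.084$ and $0.157$. We apply the smaller one to charm as well.

(iii) {\it Mass.} At both lengths we assume $E(M_\Delta,\ell)\ge(M_\Delta/100~\GeV)^2E(100~\GeV,\ell)$. The tabulated exposures grow with average powers $2.2$ and $2.3$ from $100$ to $300~\GeV$, and about $0.3$ thereafter. This is the turn-on of the $H_T$ cut, which is steepest at low mass.

(iv) {\it Decay length.} Since the decay time is independent of the kinematics,
\begin{equation}
P_f(\ell)=\int_0^\infty\frac{dt}{\ell}\,e^{-t/\ell}\,p_f(t),
\end{equation}
where $p_f(t)$ is the exposure for a decay at proper distance $t$. We assume that $p_f$ has a single peak: it rises as the vertex separates from the beam line, and falls to zero as the vertex leaves the tracker.

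Assumption (iv) lets us avoid any interpolation formula, because it implies
\begin{equation}
P_f(\ell_2)\ge\min\{P_f(\ell_1),P_f(\ell_3)\}\qquad\text{for }\ell_1<\ell_2<\ell_3.
\label{min}
\end{equation}
This is a case of the variation diminishing property of the exponential kernel~\cite{Karlin}, and a direct proof is short. Take any $c>0$ below the right-hand side. The set on which $p_f>c$ is a bounded interval, with ends $t_1<t_2$. Write $e_i(t)=e^{-t/\ell_i}/\ell_i$. The ratio $u=e_1/e_2$ decreases, the ratio $w=e_3/e_2$ increases, and both are convex. With $u_j=u(t_j)$ and $w_j=w(t_j)$, the numbers
\begin{equation}
a=\frac{w_2-w_1}{u_1w_2-u_2w_1},\qquad b=\frac{u_1-u_2}{u_1w_2-u_2w_1}
\end{equation}
are positive. The concave function $1-au-bw$ vanishes at $t_1$ and $t_2$, so its product with $p_f-c$ is nowhere negative. Integrating this product against $e_2$ gives
\begin{equation}
P_f(\ell_2)-c\ge a\,[P_f(\ell_1)-c]+b\,[P_f(\ell_3)-c]>0 ,
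\end{equation}
which proves Eq.~(\ref{min}).

\subsection{Exclusion limits}

In the interval (\ref{rpm}) we have $1~\mm\le\ell\le\ell_*<10~\mm$. By Eq.~(\ref{min}) the lower bounds on $P_f$ at $1~\mm$, which are the weaker ones, hold throughout it. We assign no signal to points outside this interval. Combining Eqs.~(\ref{life}), (\ref{BH}) and (\ref{sigma}), the expected number of signal events satisfies
\begin{equation}
N\ge\omega N_0\,\frac{r^2}{1+(1+x)r^2}\,\frac{kr^2}{1+kr^2},
\label{N}
\end{equation}
where
\begin{equation}
N_0=1.318~\fb^{-1}\times\sigma\Big(\frac{M_\Delta}{100~\GeV}\Big)^2Ff_H,\qquad
F=\frac{\Gamma_g+R_b\Gamma_q}{\Gamma_P}.
\end{equation}

We compare this with the two observed events. We subtract no background, which can only weaken the limit. The signal normalization is given an uncertainty of $33\%$, to be compared with the $24\%$ quoted for the jet-jet yield in Ref.~\cite{CMS16}. Following Ref.~\cite{Cousins} we average the Poisson probability over the normalization, for which we use a gamma distribution of shape $9$. This gives
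\begin{equation}
{\rm Prob}(n\le2)=(1-q)^9(1+9q+45q^2),\qquad q=\frac{N}{N+9}.
\end{equation}
The probability decreases with $N$ and equals $0.0497$ at $N=8$. Hence $N\ge8$ is excluded at $95\%$ C.L.

The right-hand side of Eq.~(\ref{N}) increases with $r$. Provided $G\equiv\omega N_0/8-1-x>0$, it reaches $8$ at $r=r_0$, where
\begin{equation}
r_0^2=\frac{1+x+k+\sqrt{(1+x+k)^2+4kG}}{2kG}.
\end{equation}
Under assumptions (i)--(iv), the excluded interval is therefore
\begin{equation}
v_*\sqrt{\max(r_0,r_-)}\le v_\Delta\le v_*\sqrt{r_+}\,.
\label{result}
\end{equation}
This is our main result. It holds for every $\Delta M$ in Eq.~(\ref{range}) and all quartic couplings compatible with Eq.~(\ref{kappa}). Its numerical values are collected in Table~\ref{tab:limit}.

\begin{table}[!htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
&&&&\multicolumn{2}{|c|}{$\omega=1/6$}&\multicolumn{2}{|c|}{$\omega=1/2$}\\
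\hline
$M_\Delta$ (GeV)&$\sigma$ (fb)&$F$&$N_0$&NH&IH&NH&IH\\
\hline
100&900&0.226&233&3.9--10.2&4.5--10.1&3.1--10.2&3.7--10.1\\
110&639&0.252&213&3.5--9.7&4.0--9.5&2.8--9.7&3.2--9.5\\
120&467&0.278&197&3.2--9.1&3.7--8.9&2.4--9.1&2.8--8.9\\
130&350&0.304&178&3.2--8.6&3.8--8.4&2.4--8.6&2.8--8.4\\
140&268&0.331&147&3.7--7.5&4.3--7.3&2.8--7.5&3.2--7.3\\
150&209&0.357&122&4.8--5.7&none&3.1--5.7&3.7--5.1\\
\hline
\end{tabular}
\end{center}
\caption{Signal normalization and intervals of $v_\Delta$ excluded at $95\%$ C.L., in units of $10^{-4}~\GeV$ and rounded inward. The limits quoted in the text are those for $\omega=1/6$.}
\label{tab:limit}
\end{table}

As an illustration, take the benchmark (\ref{bench}) with NH. Here $N_0=1.318\times350\times1.69\times0.304\times0.75=178$, $r_-=0.22$ and $r_+=4.55$. For $\omega=1/6$ we find $r_0=0.62$, so that the excluded range is
\begin{equation}
3.2\times10^{-4}~\GeV<v_\Delta<8.6\times10^{-4}~\GeV .
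\end{equation}
At its upper end $N\ge168\,\omega$, which is $28$ events for $\omega=1/6$ and $84$ for $\omega=1/2$. That end is set by the shortest lifetime in the CMS tables, not by a lack of events.

Between adjacent rows of Table~\ref{tab:limit} we may take each input at its less favorable endpoint. This shows that
\begin{equation}
4.6\times10^{-4}~\GeV<v_\Delta<7.3\times10^{-4}~\GeV
\label{common}
\end{equation}
is excluded for $100~\GeV\le M_\Delta\le140~\GeV$ and both hierarchies.

The existence of an excluded interval does not depend on the precise values of $\omega$ and $R_b$. For $M_\Delta\le140~\GeV$, Eq.~(\ref{N}) gives $N\ge108\,\omega$ at $r=r_+$. An interval thus remains down to $\omega=0.075$, and at the benchmark with NH down to $\omega=0.048$. Alternatively, discarding all bottom and charm jets ($R_b=0$) lowers $N_0$ by at most $27\%$, and an interval again remains at each of these masses. The limit rests mainly on $A^0\to gg$.

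\subsection{Signals from cascade decays}

For $\Delta M\gtrsim10~\GeV$ and our values of $v_\Delta$, the charged scalars decay almost entirely by cascades~\cite{HDL}. Each cascade ends in $H^0$ or $A^0$ with equal probability, and by Sec.~\ref{interf} the two add incoherently. Summed over channels, triplet pair production then yields on average one $A^0$ per event.

At the benchmark, Ref.~\cite{HDL} gives $223~\fb$ for $H^{\pm\pm}H^\mp$ and $98.5~\fb$ for $H^{++}H^{--}$. The channels $H^\pm H^0$ and $H^\pm A^0$ together have the same gauge coupling as $H^{\pm\pm}H^\mp$, so scaling with the mean mass gives $223~\fb\times(172.5/145)^{3.6}\simeq420~\fb$. The inclusive $A^0$ rate is about $1.1~{\rm pb}$, three times the one we used. We have left these events out of Eq.~(\ref{N}), because prompt tracks from $W^*$ decays can overlap with the displaced jets and the CMS tables do not determine the loss. Including them can only strengthen the limit.

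\section{Discussions and Conclusions}
\label{concl}

The cascade decays that hide the charged scalars in the negative scenario leave the width of $A^0$ untouched. Near the crossover between its invisible and visible decays, a light $A^0$ travels millimeters. We have used this to obtain, from existing data, a limit inside the region left open by Refs.~\cite{HDL,AG,Dey}.

For the spectrum (\ref{bench}), the excluded interval of $v_\Delta$ is $(3.2$--$8.6)\times10^{-4}~\GeV$ for NH and $(3.8$--$8.4)\times10^{-4}~\GeV$ for IH. The interval (\ref{common}) is excluded for neutral masses from $100$ to $140~\GeV$, which corresponds to $M_{H^{\pm\pm}}$ up to $195~\GeV$. Limits for a massive lightest neutrino follow by changing $\bar m$ in Eq.~(\ref{star}). Since the result includes $\Delta M=0$, it also bears on the searches proposed for a light, long-lived $H^{\pm\pm}$~\cite{Antusch,Bhatt}.

The scope of the result is limited in two ways. First, its confidence level is conditional on assumptions (i)--(iv), which a detector simulation of Eq.~(\ref{chan}) should replace. Second, it says nothing about $v_\Delta\lesssim2\times10^{-4}~\GeV$, where $A^0$ is mostly invisible, or about $v_\Delta\gtrsim10^{-3}~\GeV$, including the value $10^{-2}~\GeV$ used in Ref.~\cite{HDL}. The strategies of Refs.~\cite{AM,Dey} and \cite{HDL,HDL2} are still needed there. Efficiencies at submillimeter lifetimes would extend our interval toward the prompt region.

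Finally, a displaced $A^0$ found outside the excluded region would measure the neutrino mass scale. With $B_\nu$ its invisible branching ratio, Eq.~(\ref{widths}) gives
\begin{equation}
\sum_im_i^2=\frac{4\pi v^2}{M_\Delta\Gamma_P}\Big(\frac{\hbar c}{\ell}\Big)^2B_\nu B_{\rm vis},
\end{equation}
which is free of $v_\Delta$, the quartic couplings and the lepton mixing parameters. Similar uses of $H^{\pm\pm}$ decays were discussed in Refs.~\cite{Chun03,Kadastik}, but those decays are inaccessible when cascades dominate. As $B_\nu B_{\rm vis}\le1/4$, the decay length alone would imply $\bar m\lesssim0.12~\eV\times(1~\mm/\ell)$ at $M_\Delta=130~\GeV$.

\end{document}
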